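# Sharp Mach number thresholds for the time-harmonic equations of stellar oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halla proved that the damped time-harmonic equations of stellar oscillations are well posed in $\mathbb R^3$ if the flow has compact support, the density and sound speed are Lipschitz near the flow, and the Mach number is below a threshold. That threshold can be arbitrarily small at low frequency or weak damping. We prove well-posedness for every uniformly subsonic flow and every real frequency $\omega\ne0$, provided the logarithm of the bulk modulus is uniformly continuous near the flow. The flow need not have compact support. If the mass flux is locally $H^1$, subsonicity is also necessary. For a merely measurable bulk modulus of local contrast $K$, we show that the exact threshold is $3\sqrt K/(K+1+\sqrt{K^2-K+1})$.

## 1. Setting and results

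### 1.1 The problem

We study the equations of Lynden-Bell and Ostriker [7] with the damping term of [1, 2]:

$$
\begin{aligned}
-\nabla(\rho c^2\operatorname{div}u+\nabla p\cdot u)+\nabla p\,\operatorname{div}u+(\operatorname{Hess}p-\rho\operatorname{Hess}\phi)u\qquad&\\
-\rho(\omega+i\partial_b+i\Omega\times)^2u-i\omega\gamma\rho u-\rho\nabla\psi&=\rho f,\\
-\tfrac1{4\pi G}\Delta\psi+\operatorname{div}(\rho u)&=0\qquad\text{in }\mathbb R^3 .
\end{aligned}
$$

The unknowns are the displacement $u$ and the perturbation $\psi$ of the gravitational potential. Here $\omega\in\mathbb R\setminus\{0\}$, $\Omega\in\mathbb R^3$ and $\partial_b=b\cdot\nabla$. We write $\kappa=\rho c^2$ for the bulk modulus and $M=\|b/c\|_{L^\infty}$ for the Mach number.

Our standing assumptions are those of [1], without compact support of $b$.

**(A)** All coefficients are real, and:

* $\rho,c,\gamma\in L^\infty$, with $c\ge\underline c>0$ and $\gamma\ge\underline\gamma>0$. On each ball, $\rho$ has a positive lower bound.
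* $b\in L^\infty$ and $\operatorname{div}(\rho b)=0$.
* $p,\phi\in W^{2,\infty}_{\rm loc}$, and $q=\nabla p/\kappa$ and $N=\operatorname{Hess}\phi-\rho^{-1}\operatorname{Hess}p+c^2qq^{\top}$ are bounded.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2_\rho=L^2(\rho\,dx)$. Inner products are linear in the first argument, and unweighted ones carry the subscript $L^2$. The weak derivative $\partial_bu$ is defined by $\langle\partial_bu,z\rangle=-\langle u,(b\cdot\nabla)z\rangle$ for $z\in C_c^\infty$. The energy space is the Hilbert space

$$
X=\{u\in L^2_\rho:\ \operatorname{div}u,\ \partial_bu\in L^2_\rho\},\qquad
\|u\|_X^2=\|c\operatorname{div}u\|^2+\|\partial_bu\|^2+\|u\|^2 .
$$

With $J=\omega+i\Omega\times$, put

$$
\begin{aligned}
a_C(u,z)={}&\langle c^2(\operatorname{div}u+q\cdot u),\operatorname{div}z+q\cdot z\rangle-\langle(i\partial_b+J)u,(i\partial_b+J)z\rangle\\
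&-\langle Nu,z\rangle-i\omega\langle\gamma u,z\rangle .
\end{aligned}
$$

Let $\dot H^1=\{\psi\in H^1_{\rm loc}:\nabla\psi\in L^2\}/\mathbb C$. The weak formulation of [1] asks for $(u,\psi)\in X\times\dot H^1$ such that

$$
a_C(u,z)-\langle\nabla\psi,z\rangle-\langle u,\nabla\psi'\rangle+\tfrac1{4\pi G}\langle\nabla\psi,\nabla\psi'\rangle_{L^2}=\langle f,z\rangle
\tag{1}
$$

for all $(z,\psi')\in X\times\dot H^1$.

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^3)^3$ onto gradients. Taking $z=0$ gives $\nabla\psi=4\pi G\,\Pi(\rho u)$. The Schur complement is therefore

$$
a(u,z)=a_C(u,z)-4\pi G\langle\Pi(\rho u),\Pi(\rho z)\rangle_{L^2}.
$$

Let $A:X\to X'$ be the operator of $a$, where $X'$ is the antidual. The operator of the full system (1) is bijective if and only if $A$ is. All our statements about $A$ also allow $G=0$, which is the Cowling approximation.

Every term of $a$ except the damping is Hermitian, so

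$$
\operatorname{Im}a(u,u)=-\omega\langle\gamma u,u\rangle .
\tag{2}
$$

In particular, $A$ is always injective.

### 1.2 Previous results

Halla [1, Theorem 4.3] proved bijectivity under (A) and three further hypotheses, for concentric balls of radii $r_1<r_2<r_3$:

1. $\operatorname{supp}b\subset B_{r_1}$;
2. $\rho,c\in W^{1,\infty}(B_{r_3})$;
3. $M^2<1/(1+\tan^2\theta)$.

For $\omega>0$, the angle $\theta$ is given by

$$
\tan\theta=\sup_{B_{r_2}}\frac{\max\{0,-\lambda_{\min}(N)\}}{\omega\gamma}.
$$

Unless $N\ge0$ on $B_{r_2}$, the admissible Mach number thus tends to zero with the frequency or the damping.

The earlier work of Halla and Hohage [2] treats bounded domains. For sufficiently smooth data it reaches $M<1$ when $p$ and $\phi$ are constant, and otherwise has a frequency-dependent threshold. It also treats rough data under stronger smallness assumptions, and shows in one dimension that the problem changes character when subsonicity fails.

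The later papers [3, 4, 5] analyse discretizations under bounds on the Mach number, building on [2]. The time-dependent problem is studied in [6]. To my knowledge, [1, 2] remain the best well-posedness results for the present problem.

### 1.3 New results

For $K\ge1$ define

$$
M_*(K)=\frac{3\sqrt K}{K+1+\sqrt{K^2-K+1}}=\frac3{s+\sqrt{s^2-3}},\qquad s=\sqrt K+\frac1{\sqrt K}.
$$

This function is continuous and strictly decreasing, and $M_*(1)=1$. For a ball $B$ let

$$
M_B=\|b/c\|_{L^\infty(B)},\qquad K_B=\frac{\operatorname{ess\,sup}_B\kappa}{\operatorname{ess\,inf}_B\kappa}.
$$

Our only hypothesis beyond (A) is the following local condition.

**(M)** There are $r_0>0$, $\mu\in(0,1)$ and $K_0<\infty$ such that every ball $B$ of radius $r_0$ with $M_B>0$ satisfies $K_B\le K_0$ and $M_B\le\mu M_*(K_B)$.

**Theorem 1 (well-posedness).** *Assume (A) and (M). Then $A$ is bijective for every real $\omega\neq0$. More precisely, there is a bounded bijection $T:X\to X$ such that*

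$$
\operatorname{Re}a(u,Tu)\ge\tfrac18(1-\mu^2)\|u\|_X^2\qquad(u\in X).
$$

*For $f\in L^2_\rho$, the unique solution of (1) satisfies*

$$
\|u\|\le\frac{\|f\|}{|\omega|\underline\gamma},\qquad
\|u\|_X+\|\nabla\psi\|_{L^2}\le C\Big(1+\frac1{|\omega|}\Big)\|f\|,
\tag{3}
$$

*with $C$ independent of $\omega$ and $f$.*

**Theorem 2 (subsonicity is necessary).** *Assume (A), and suppose that $\|Au\|_{X'}\ge\alpha\|u\|_X$ for all $u\in X$, with $\alpha>0$. If $\rho b\in H^1_{\rm loc}(O)$ for an open set $O$, then $|b|^2/c^2\le1-\alpha$ almost everywhere on $O\cap\{b\ne0\}$.*

**Theorem 3 (the threshold is optimal for every contrast).** *Let $K>1$ and $M_1>M_*(K)$. There are $\rho,c,b$ as in (A), smooth outside one point, with $\inf\rho>0$, $b$ compactly supported, and*

$$
1\le\kappa\le K,\qquad |b|\le M_1c,
$$

*such that $A$ does not have closed range. This holds for constant $p$ and all admissible $\omega,\Omega,\gamma,\phi,G$.*

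Since $1\le\kappa\le K$ and $M<M_*(K)$ imply (M), Theorems 1 and 3 identify $M_*(K)$ as the exact threshold for contrast $K$. For a continuous bulk modulus we obtain a characterization.

**Corollary 4.** *Assume (A), and let $\log\kappa$ be uniformly continuous on $\{x:\operatorname{dist}(x,\operatorname{supp}b)<\varepsilon\}$ for some $\varepsilon>0$. If $M<1$, then $A$ is bijective. If moreover $\rho b$ is locally $H^1$ outside a closed null set, then*

$$
A\text{ is bijective}\iff M<1 .
$$

*Proof.* As $r_0\to0$, we have $K_B\to1$ uniformly over the balls of radius $r_0$ that meet $\operatorname{supp}b$. So $M<1$ implies (M). The converse follows from Theorem 2. ∎

Corollary 4 contains Halla's theorem. It removes the angle $\theta$, the compact support of $b$, and all separate regularity of $\rho$ and $c$.

Theorem 1 also gives useful bounds for a discontinuous bulk modulus. Suppose $b$ has compact support and $\kappa=\Gamma_1p$, where $p>0$ and the adiabatic exponent $\Gamma_1$ is any measurable function with values in $[1,5/3]$. Then $M\le0.94$ suffices, because $M_*(5/3)=0.9401\ldots$

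Section 6 extends Theorem 1 to bounded domains, to the coupled interior–atmosphere system of [1], and to axisymmetric stars with arbitrarily fast differential rotation.

**Method.** As in [1, 2], we reverse the sign of one part of a Helmholtz-type splitting. Those papers seek coercivity modulo compact operators, so the noncompact term $\langle Nu,u\rangle$ affects their Mach bound. We seek coercivity only modulo $\|u\|^2$, and then absorb this term by (2). This also lets us localize freely. The constant $M_*$ comes from adding a null Lagrangian, as in the translation method of Murat–Tartar and Lurie–Cherkaev (see [8]).

**Notation for the proofs.** Constants $C$ do not depend on $\omega$ or on the functions being estimated. The principal part of $a$ is the Hermitian form

$$
h(u,z)=\langle c\operatorname{div}u,c\operatorname{div}z\rangle-\langle\partial_bu,\partial_bz\rangle .
$$

Expanding $a$ gives

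$$
\begin{gathered}
a(u,z)=h(u,z)+\langle c^2\operatorname{div}u,q\cdot z\rangle-\langle i\partial_bu,Jz\rangle+\ell(u,z),\\
|\ell(u,z)|\le C\|u\|\big((1+|\omega|)\|z\|_X+(1+\omega^2)\|z\|\big).
\end{gathered}
\tag{4}
$$

The gravitational term is part of $\ell$, since $\|\Pi(\rho u)\|_{L^2}\le\|\rho\|_{L^\infty}^{1/2}\|u\|$.

## 2. A weighted inequality for gradient fields

Put $\Lambda=1/M_*(K)\ge1$. It satisfies

$$
3\Lambda^2+1=2\Lambda\big(\sqrt K+1/\sqrt K\big).
\tag{5}
$$

For a matrix $E$, let $|E|$ be the Frobenius norm.

**Lemma 5.** *Let $k\in[1,K]$, let $E=E^\top\in\mathbb C^{3\times3}$, and let $e\in\mathbb R^3$ be a unit vector. Then*

$$
k|Ee|^2\le\Lambda^2k|\operatorname{tr}E|^2+\Lambda\sqrt K\,\big(|E|^2-|\operatorname{tr}E|^2\big).
\tag{6}
$$

*Consequently, for measurable $k:\mathbb R^3\to[1,K]$ and $e:\mathbb R^3\to S^2$, every curl-free $v\in H^1(\mathbb R^3)^3$ satisfies*

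$$
\int k\,|(e\cdot\nabla)v|^2\le\Lambda^2\int k\,|\operatorname{div}v|^2 .
\tag{7}
$$

*Proof.* After a real rotation, $e=e_1$. Put $d=\operatorname{tr}E$, $x=E_{11}$ and $y^2=|E_{12}|^2+|E_{13}|^2$. Then $|Ee|^2=|x|^2+y^2$. Since $|E_{22}|^2+|E_{33}|^2\ge\frac12|d-x|^2$,

$$
2\big(|E|^2-|d|^2\big)\ge3|x|^2-2\operatorname{Re}(x\bar d)-|d|^2+4y^2 .
$$

Let $t=\Lambda\sqrt K/(2k)$. The right side of (6) minus the left side, divided by $k$, is at least

$$
(\Lambda^2-t)|d|^2-2t\operatorname{Re}(x\bar d)+(3t-1)|x|^2+(4t-1)y^2 .
\tag{8}
$$

By (5) and $1\le k\le K$,

$$
(\Lambda^2-t)(3t-1)-t^2=4\Big(t-\frac{\Lambda}{2\sqrt K}\Big)\Big(\frac{\Lambda\sqrt K}2-t\Big)\ge0 .
$$

Thus $\Lambda^2-t$ and $3t-1$ are nonzero and have the same sign. They cannot both be negative, because $\Lambda\ge1$. Hence both are positive and (8) is nonnegative. This proves (6).

For curl-free $v$ the matrix $\nabla v$ is symmetric, and Plancherel's theorem gives $\int|\nabla v|^2=\int|\operatorname{div}v|^2$. Integrating (6) with $E=\nabla v$ yields (7). ∎

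## 3. Proof of Theorem 1

We first build a localized substitute for the Helmholtz projection.

**Lemma 6.** *Under (A) and (M) there is a bounded linear map $V:X\to X$ such that*

$$
\|Vu\|+\|c\operatorname{div}(u-Vu)\|\le C\|u\|,\qquad
\|\partial_bVu\|\le\mu\|c\operatorname{div}u\|+C\|u\| .
\tag{9}
$$

*Proof.* The balls $B_j=B(r_0j,r_0)$, $j\in\mathbb Z^3$, cover $\mathbb R^3$ with bounded overlap. Choose real $\chi_j\in C_c^\infty(B_j)$ with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C$. Then $\sum\chi_j\nabla\chi_j=0$, which gives the usual localization identity

$$
\sum_j\|c\operatorname{div}(\chi_ju)\|^2=\|c\operatorname{div}u\|^2+\sum_j\|c\nabla\chi_j\cdot u\|^2 .
\tag{10}
$$

Call $j$ *active* if $M_{B_j}>0$. Define

$$
v_j=\begin{cases}\Pi(\chi_ju)&\text{if $j$ is active},\\ \chi_ju&\text{otherwise},\end{cases}
\qquad Vu=\sum_j\chi_jv_j .
$$

Write $\|\cdot\|_{B_j}$ for the norm of $L^2_\rho(B_j)$. We claim that, uniformly in $j$,

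$$
\operatorname{div}v_j=\operatorname{div}(\chi_ju),\qquad
\|v_j\|_{B_j}\le C\|\chi_ju\|,\qquad
\|\partial_bv_j\|_{B_j}\le\mu\|c\operatorname{div}(\chi_ju)\| .
\tag{11}
$$

For inactive $j$ this is clear, since $b=0$ on $B_j$.

Let $j$ be active. Both $\chi_ju$ and its divergence lie in unweighted $L^2$, and $\Pi$ has symbol $\xi\xi^\top/|\xi|^2$. So $v_j$ is curl-free, lies in $H^1(\mathbb R^3)^3$, and has the same divergence as $\chi_ju$.

On $B_j$, the ratio of the essential supremum and infimum of $\rho$ is at most $K_0\|c\|_{L^\infty}^2/\underline c^2$. Since $\Pi$ is a contraction on $L^2$, the second claim in (11) follows.

For the third claim, let $\kappa_j=\operatorname{ess\,inf}_{B_j}\kappa$. Set $k=\kappa/\kappa_j$ on $B_j$ and $k=1$ elsewhere. Set $e=b/|b|$ where $b\neq0$ and $e=e_1$ elsewhere. On $B_j$ we have $\rho|b|^2\le M_{B_j}^2\kappa$, and $\operatorname{div}v_j$ is supported in $B_j$. So (7) gives

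$$
\|\partial_bv_j\|_{B_j}^2\le M_{B_j}^2\kappa_j\int k|(e\cdot\nabla)v_j|^2
\le\frac{M_{B_j}^2}{M_*(K_{B_j})^2}\int_{B_j}\kappa|\operatorname{div}(\chi_ju)|^2 .
$$

With (M), this proves (11).

The sum defining $Vu$ is locally finite. By the product rule,

$$
\operatorname{div}Vu=\operatorname{div}u+\sum_j\nabla\chi_j\cdot v_j,\qquad
\partial_bVu=\sum_j\chi_j\partial_bv_j+\sum_j(b\cdot\nabla\chi_j)v_j .
$$

By the pointwise Cauchy–Schwarz inequality, $Vu$ and the two sums containing $\nabla\chi_j$ have norm at most $C(\sum_j\|v_j\|_{B_j}^2)^{1/2}\le C\|u\|$. In the same way, by (10) and (11),

$$
\Big\|\sum_j\chi_j\partial_bv_j\Big\|^2\le\sum_j\|\partial_bv_j\|_{B_j}^2\le\mu^2\|c\operatorname{div}u\|^2+C\|u\|^2 .
$$

This proves (9). ∎

**A Gårding inequality.** Put $v=Vu$, $w=u-v$ and $Su=v-w$. By (9), $S$ is bounded on $X$ and $\|Su\|\le C\|u\|$. Since $h$ is Hermitian,

$$
\operatorname{Re}h(u,Su)=h(v,v)-h(w,w)=\|c\operatorname{div}v\|^2-\|c\operatorname{div}w\|^2-\|\partial_bv\|^2+\|\partial_bw\|^2 .
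$$

Let $d=\|c\operatorname{div}u\|$. By (9),

$$
\|c\operatorname{div}v\|^2-\|c\operatorname{div}w\|^2=d^2-2\operatorname{Re}\langle c\operatorname{div}u,c\operatorname{div}w\rangle\ge d^2-Cd\|u\|,
$$

and $\|\partial_bv\|^2\le\mu^2d^2+C\|u\|\|u\|_X$. Hence

$$
\operatorname{Re}h(u,Su)\ge(1-\mu^2)d^2+\|\partial_bw\|^2-C\|u\|\|u\|_X .
$$

Also $\|\partial_bu\|\le\|\partial_bw\|+d+C\|u\|$, so $\|u\|_X^2\le4d^2+3\|\partial_bw\|^2+C\|u\|^2$. Therefore

$$
\operatorname{Re}h(u,Su)\ge\tfrac14(1-\mu^2)\|u\|_X^2-C\|u\|\|u\|_X .
$$

By (4) and the two bounds on $S$,

$$
|a(u,Su)-h(u,Su)|\le C(1+|\omega|)\|u\|\|u\|_X+C(1+\omega^2)\|u\|^2 .
$$

Young's inequality now gives a constant $C_1$, independent of $\omega$, such that

$$
\operatorname{Re}a(u,Su)\ge\tfrac18(1-\mu^2)\|u\|_X^2-C_1(1+\omega^2)\|u\|^2 .
\tag{12}
$$

**Absorbing the last term.** Choose $\tau\in\mathbb R$ with

$$
\tau\omega\underline\gamma\ge C_1(1+\omega^2),\qquad|\tau|>\|S\|_{X\to X},
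$$

and put $T=S-i\tau I$. Then $T$ is bijective by the Neumann series. By (2) and (12),

$$
\operatorname{Re}a(u,Tu)=\operatorname{Re}a(u,Su)+\tau\omega\langle\gamma u,u\rangle\ge\tfrac18(1-\mu^2)\|u\|_X^2 .
$$

The Lax–Milgram lemma applies to $a(\cdot,T\cdot)$. Since $T$ is bijective, so is $A$.

Finally, let $a(u,\cdot)=\langle f,\cdot\rangle$. The first bound in (3) follows from (2). Insert it and $|a(u,Su)|\le C\|f\|\|u\|$ into (12), and use $\|\nabla\psi\|_{L^2}\le C\|u\|$. This gives the second bound. ∎

**Remark 7.** At fixed $\omega$, the proof of bijectivity works unchanged if $J$ is any bounded measurable matrix field.

## 4. Proof of Theorem 2

We concentrate a gradient field at a point. The norm of $X$ does not control $\nabla z$, so all errors must be estimated against $z$, $\operatorname{div}z$ and $\partial_bz$ only.

Put $m=\rho b$. Almost every $x_0\in O$ is an $L^2$-Lebesgue point of each of $b$, $m$, $\kappa$, $\sqrt\kappa$, $\kappa q$ and $\nabla m$. Fix such a point with $b(x_0)\ne0$. A subscript $0$ denotes the value at $x_0$. Put $\beta=b_0/c_0$.

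For $W\in C_c^\infty$ write

$$
[W](x)=\varepsilon^{-3/2}W\big((x-x_0)/\varepsilon\big).
$$

If $x_0$ is an $L^2$-Lebesgue point of $g$, then

$$
\|(g-g_0)[W]\|_{L^2}\to0\qquad(\varepsilon\to0).
\tag{13}
$$

For expressions depending on $z\in X$, the symbol $\simeq$ means equality up to $o(1)\|z\|_X$, uniformly in $z$. Weighted and unweighted norms are equivalent near $x_0$.

Take $\Phi\in C_c^\infty(\mathbb R^3)$ and set

$$
\varphi=b_0\cdot\nabla\Phi,\qquad u_\varepsilon=\varepsilon[\nabla\varphi].
$$

Then $\|u_\varepsilon\|\to0$ and $\nabla u_\varepsilon=[\nabla^2\varphi]$.

**Lower-order terms.** Let $W$ be a second derivative of $\varphi$, let $g$ be as in (13), and let $z_l$ be a component of $z$. We claim that

$$
\int g\,[W]\,\bar z_l\simeq0 .
\tag{14}
$$

By the choice of $\varphi$, we have $W=m_0\cdot\nabla W'$ for some $W'\in C_c^\infty$. Using (13) twice, and then the definition of $\partial_bz$, we get

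$$
\int g[W]\bar z_l\simeq g_0\int m\cdot\nabla(\varepsilon[W'])\,\bar z_l=-\varepsilon g_0\int\rho\,[W']\,\overline{\partial_bz_l}\simeq0 .
$$

This proves (14). The two first-order terms displayed in (4) are sums of terms of this form. Hence $a(u_\varepsilon,z)\simeq h(u_\varepsilon,z)$.

**The principal part.** Let $Y=[(b_0\cdot\nabla)\nabla\varphi]$. For small $\varepsilon$, the function $m\cdot Y$ lies in $H^1$ and has compact support in $O$. Since $Y$ is a gradient,

$$
\partial_l(m\cdot Y)=(m\cdot\nabla)Y_l+(\partial_lm)\cdot Y .
$$

The last term is covered by (14). Therefore

$$
\langle\partial_bu_\varepsilon,\partial_bz\rangle\simeq\langle Y,\partial_bz\rangle=-\int(m\cdot\nabla)Y\cdot\bar z\simeq-\int\nabla(m\cdot Y)\cdot\bar z=\int(m\cdot Y)\operatorname{div}\bar z .
$$

Now $m_0\cdot Y=\kappa_0[(\beta\cdot\nabla)^2\varphi]$. Applying (13) again, we obtain

$$
a(u_\varepsilon,z)\simeq\sqrt{\kappa_0}\int\big[\Delta\varphi-(\beta\cdot\nabla)^2\varphi\big]\,\sqrt\kappa\,\operatorname{div}\bar z .
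$$

On the other hand, $\|u_\varepsilon\|_X\ge\|c\operatorname{div}u_\varepsilon\|\to\sqrt{\kappa_0}\|\Delta\varphi\|_{L^2}$. The hypothesis on $A$ thus implies

$$
\alpha\|\Delta\varphi\|_{L^2}\le\|\Delta\varphi-(\beta\cdot\nabla)^2\varphi\|_{L^2}.
$$

Take $\Phi=e^{in\xi\cdot x}\Phi_1$, where $0\ne\Phi_1\in C_c^\infty$, $|\xi|=1$ and $\beta\cdot\xi\neq0$. Divide by $n^3$ and let $n\to\infty$. This gives

$$
\alpha\le|1-(\beta\cdot\xi)^2| .
$$

The number $(\beta\cdot\xi)^2$ takes every value in $(0,|\beta|^2]$. So $|\beta|<1$, and then $|\beta|^2\le1-\alpha$. ∎

## 5. Proof of Theorem 3

We construct a smooth model medium whose principal form has approximate null vectors. We then place copies of it at smaller and smaller scales. Write $r=|x|$, $e=x/r$ and $\Lambda=1/M_*(K)>1$. By hypothesis, $\Lambda>1/M_1$.

### Step 1. An extremal radial profile

For a real function $\sigma$ on $(0,\infty)$, put $y=r\sigma'/2$ and $g=\sigma+y$. Then

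$$
(r^2y)'=r^2g',\qquad(r^2\sigma/2)'=rg .
\tag{15}
$$

For a radial weight $\tilde\kappa$, consider the quotient

$$
\mathcal R=\frac{\int_0^\infty g^2\,\tilde\kappa^{-1}r^2\,dr}{\int_0^\infty y^2\,\tilde\kappa^{-1}r^2\,dr}.
$$

First take $\tilde\kappa=1$ for $r<1$ and $\tilde\kappa=K$ for $r>1$. Take $\sigma=r^{-3/2}\min(r,1/r)^{\delta/2}$ with $\delta>0$. Then

$$
(g,y)=\tfrac\sigma4(1+\delta,\ \delta-3)\quad(r<1),\qquad(g,y)=\tfrac\sigma4(1-\delta,\ -\delta-3)\quad(r>1).
$$

The integral of $\sigma^2r^2$ over each of the two intervals is $1/\delta$. With $\vartheta=(K-1)/(K+1)$, it follows that

$$
\mathcal R=\frac{K(1+\delta)^2+(1-\delta)^2}{K(3-\delta)^2+(3+\delta)^2}=\frac{1+2\vartheta\delta+\delta^2}{9-6\vartheta\delta+\delta^2}.
$$

The equation $\mathcal R=\Lambda^2$ reads

$$
(\Lambda^2-1)\delta^2-2\vartheta(3\Lambda^2+1)\delta+9\Lambda^2-1=0 .
$$

A quarter of its discriminant is $16\Lambda^2-(1-\vartheta^2)(3\Lambda^2+1)^2$, which vanishes by (5). So $\mathcal R=\Lambda^2$ for $\delta=\vartheta(3\Lambda^2+1)/(\Lambda^2-1)>0$.

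In the variable $t=\log r$, the function $r^{3/2}\sigma=\exp(-\delta|t|/2)$ lies in $H^1(\mathbb R)$. Both integrals in $\mathcal R$ are continuous in that norm. We approximate $\sigma$ in this norm and then smooth the jump of $\tilde\kappa$. In this way we fix

* $\sigma\in C_c^\infty(0,\infty)$, and
* a smooth radial $\tilde\kappa:\mathbb R^3\to[1,K]$, equal to $K$ outside a ball,

such that $\mathcal R>M_1^{-2}$.

### Step 2. Removing a half-line

We want the mass flux to equal $e/r^2$ on the support of the profile. Mass conservation requires a return channel, which we place near the half-line $L=\{(0,0,x_3):x_3\le0\}$.

Let $\zeta\in C^\infty(S^2)$ be real and vanish near the south pole. Extend it homogeneously of degree zero, and define

$$
Q=g\zeta,\qquad Z=r^2y\,\zeta\,e+\tfrac12r^3\sigma\,\nabla\zeta .
$$

Both are smooth and compactly supported in $\mathbb R^3\setminus L$. Since $r\nabla\zeta$ is independent of $r$, (15) gives

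$$
r^{-2}\partial_rZ=\nabla Q .
\tag{16}
$$

Integration in polar coordinates yields

$$
\begin{aligned}
\int\frac{Q^2}{\tilde\kappa}\,dx&=\|\zeta\|_{L^2(S^2)}^2\int_0^\infty\frac{g^2r^2}{\tilde\kappa}\,dr,\\
\int\frac{|Z|^2}{r^4\tilde\kappa}\,dx&=\|\zeta\|_{L^2(S^2)}^2\int_0^\infty\frac{y^2r^2}{\tilde\kappa}\,dr+\frac14\|\nabla_{S^2}\zeta\|_{L^2(S^2)}^2\int_0^\infty\frac{\sigma^2r^2}{\tilde\kappa}\,dr .
\end{aligned}
$$

A point has zero capacity in two dimensions, so a logarithmic cutoff makes $\zeta$ arbitrarily close to $1$ in $H^1(S^2)$. We may therefore fix $\zeta$ such that

$$
\int\frac{Q^2}{\tilde\kappa}>M_1^{-2}\int\frac{|Z|^2}{r^4\tilde\kappa}.
\tag{17}
$$

### Step 3. The model medium

Dirac's monopole potential $F=(-x_2,x_1,0)/(r(r+x_3))$ is smooth off $L$ and satisfies $\operatorname{curl}F=e/r^2$ there. Choose $\eta\in C_c^\infty(\mathbb R^3\setminus L)$ with $0\le\eta\le1$ and $\eta=1$ near the supports of $Q$ and $Z$. Put

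$$
m=\operatorname{curl}(\eta F),\qquad\tilde\rho=\frac{|m|^2}{\tilde\kappa}+1-\eta,\qquad\tilde c=\sqrt{\tilde\kappa/\tilde\rho},\qquad\tilde b=m/\tilde\rho .
$$

Wherever $\eta=1$ we have $\nabla\eta=0$, and hence $m=e/r^2\neq0$. Thus $\tilde\rho$ is smooth and positive everywhere. Moreover,

$$
\operatorname{div}(\tilde\rho\tilde b)=0,\qquad|\tilde b|^2/\tilde c^2=|m|^2/(\tilde\rho\tilde\kappa)\le1 .
$$

Outside some ball $B(0,R)$ we have $(\tilde\rho,\tilde c,\tilde b)=(1,\sqrt K,0)$.

In the rest of this step, norms and inner products use the weight $\tilde\rho$. Put $\mathcal Dz=(\tilde c\operatorname{div}z,\partial_{\tilde b}z)$. Let $\mathcal N$ be the orthogonal complement of $\mathcal D(C_c^\infty)$ in $L^2_{\tilde\rho}\times(L^2_{\tilde\rho})^3$. Explicitly,

$$
(P,Y)\in\mathcal N\iff\nabla(\tilde\rho\tilde cP)+\sum_l\partial_l(m_lY)=0 .
\tag{18}
$$

We need four properties of $\mathcal N$.

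1. If $(P,Y)\in\mathcal N$, the Fourier transform of (18) gives $\|\tilde\rho\tilde cP\|_{L^2}\le\|Y\otimes m\|_{L^2}$. Hence $\|P\|\le C\|Y\|$.
2. If $(P,Y)\in\mathcal N$, then $P$ is constant outside $B(0,R)$ by (18). Being in $L^2$, it vanishes there.
3. $\mathcal N$ is orthogonal to $\mathcal Dz$ for every compactly supported $z\in L^2$ with $\mathcal Dz\in L^2$. Indeed, $\mathcal D$ is a first-order operator with smooth coefficients. By Friedrichs' lemma [9], mollifications of such a $z$ converge in the graph norm.
4. By (16), the pair $(P,Y)=(Q/(\tilde\rho\tilde c),-Z)$ belongs to $\mathcal N$. By (17), it satisfies $\|P\|>M_1^{-1}\|Y\|$.

Properties 1 and 4 show that

$$
\lambda:=\sup\{\|P\|:(P,Y)\in\mathcal N,\ \|Y\|=1\}\in(1/M_1,\infty).
$$

Take a maximizing sequence $(P_j,Y_j)$. The Hermitian form $\lambda^2\|Y\|^2-\|P\|^2$ is nonnegative on $\mathcal N$. Its Cauchy–Schwarz inequality gives

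$$
|\langle P_j,P\rangle-\lambda^2\langle Y_j,Y\rangle|\le\big(\lambda^2-\|P_j\|^2\big)^{1/2}\lambda\|Y\|\qquad\text{for all }(P,Y)\in\mathcal N .
$$

So the orthogonal projection of $(P_j,-\lambda^2Y_j)$ onto $\mathcal N$ tends to zero. Hence there are $U_j\in C_c^\infty$ with

$$
\mathcal DU_j-(P_j,-\lambda^2Y_j)\to0 .
\tag{19}
$$

In particular, $\|\tilde c\operatorname{div}U_j\|\to\lambda$.

Let $\tilde h$ be the principal form of the medium $(\tilde\rho,\tilde c,\tilde b/\lambda)$. Its Mach number is at most $1/\lambda<M_1$. For $z$ as in property 3, we subtract $\langle(P_j,Y_j),\mathcal Dz\rangle=0$ and obtain

$$
\tilde h(U_j,z)=\langle\tilde c\operatorname{div}U_j-P_j,\ \tilde c\operatorname{div}z\rangle-\langle\lambda^{-2}\partial_{\tilde b}U_j+Y_j,\ \partial_{\tilde b}z\rangle .
$$

Choose $R_j>R$ with $\operatorname{supp}U_j\subset B(0,R_j)$. Both integrands vanish outside this ball, by property 2 and because $\tilde b=0$ there. So (19) gives numbers $\delta_j\to0$ such that

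$$
|\tilde h(U_j,z)|\le\delta_j\|\mathcal Dz\|_{L^2_{\tilde\rho}(B(0,R_j))}.
\tag{20}
$$

### Step 4. Copies at small scales

Let $x^j=(4\cdot2^{-j},0,0)$. The balls $O_j=B(x^j,2^{-j})$, $j\ge1$, are disjoint and accumulate only at the origin. Choose $\varepsilon_j>0$ with

$$
2\varepsilon_jR_j\le2^{-j},\qquad\varepsilon_j\|U_j\|_{L^2}\to0 .
$$

Define

$$
(\rho,c,b)(x)=(\tilde\rho,\tilde c,\tilde b/\lambda)\big((x-x^j)/\varepsilon_j\big)\qquad(x\in O_j),
$$

and $(\rho,c,b)=(1,\sqrt K,0)$ elsewhere. These coefficients are smooth off the origin and satisfy the bounds in Theorem 3. The field $\rho b$ is an $L^1$-convergent sum of divergence-free fields, so it is divergence-free.

Put $u_j(x)=\varepsilon_j^{-1/2}U_j((x-x^j)/\varepsilon_j)$. Then $\|u_j\|\to0$, while $\|u_j\|_X\ge\|c\operatorname{div}u_j\|\to\lambda$.

Given $z\in X$, apply (20) to the function $\varepsilon_j^{1/2}z(x^j+\varepsilon_j\,\cdot)$, multiplied by a cutoff in $C_c^\infty(B(0,2R_j))$ that equals $1$ on $B(0,R_j)$. The cutoff affects neither side of (20). Changing variables gives

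$$
|h(u_j,z)|\le\max(1,\lambda)\,\delta_j\|z\|_X .
$$

Since $p$ is constant, $q=0$. Since $u_j\in C_c^\infty$ and $J$ is a constant matrix,

$$
\langle i\partial_bu_j,Jz\rangle=-\langle iu_j,J\partial_bz\rangle .
$$

Now (4) shows that $\|Au_j\|_{X'}\to0$. Thus $A$ is injective but not bounded below, so its range is not closed. ∎

## 6. Three extensions

### 6.1 Bounded domains

Let $D$ be a bounded domain that is convex or of class $C^{1,1}$, with outer normal $\nu$. As in [2], take the integrals over $D$, add the condition $\nu\cdot u=0$ to the definition of $X$, and extend $\rho u$ by zero in the gravitational term. Read (A) on $D$, and read (M) with $B\cap D$ in place of $B$.

**Proposition 8.** *Under (A) and (M), the operator $A$ on $D$ is bijective and (3) holds. In particular, this is so if $\kappa\in C(\overline D)$ and $M<1$.*

*Proof.* In Lemma 6, replace $\Pi$ by the orthogonal projection of $L^2(D)^3$ onto $\nabla H^1(D)$. For active $j$, the field $v=v_j$ is then curl-free, with $\operatorname{div}v=\operatorname{div}(\chi_ju)$ and $\nu\cdot v=0$.

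On such domains, a curl-free $v\in L^2$ with $\operatorname{div}v\in L^2$ and $\nu\cdot v=0$ lies in $H^1(D)^3$ and satisfies

$$
\|\nabla v\|_{L^2}^2\le\|\operatorname{div}v\|_{L^2}^2+C_D\|v\|_{L^2(\partial D)}^2,
$$

with $C_D=0$ in the convex case; see [10, Section 2] and [11, Chapter 3]. The trace inequality $\|v\|_{L^2(\partial D)}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ then gives, for every $\varepsilon>0$,

$$
\|\nabla v\|_{L^2}^2-\|\operatorname{div}v\|_{L^2}^2\le\varepsilon\|\operatorname{div}v\|_{L^2}^2+C_\varepsilon\|v\|_{L^2}^2 .
$$

Fix $\mu'\in(\mu,1)$ and integrate (6) over $D$. For small $\varepsilon$, the last estimate in (11) becomes

$$
\|\partial_bv_j\|_{B_j\cap D}^2\le\mu'^2\|c\operatorname{div}(\chi_ju)\|^2+C\|\chi_ju\|^2 .
$$

So (9) holds with $\mu'$, and $\nu\cdot Vu=0$. The rest of Section 3 is unchanged. ∎

### 6.2 The coupled interior–atmosphere system

In [1, Section 5], the Cowling equation outside a ball $B\supset\operatorname{supp}b$ is replaced by a scalar equation. The resulting form is

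$$
\begin{aligned}
a_{\rm cp}\big((u,v),(z,v')\big)={}&a_C^B(u,z)+\langle\nu\cdot u,v'\rangle_{\partial B}+\langle v,\nu\cdot z\rangle_{\partial B}\\
&+\int_{B^c}w\Big((N+J^*J+i\omega\gamma)^{-1}\nabla v\cdot\overline{\nabla v'}-c^{-2}v\overline{v'}\Big).
\end{aligned}
$$

Here $a_C^B$ is $a_C$ with integrals over $B$. The weight $w$, which is $e^{2\eta}/\rho$ in the notation of [1], is bounded above and below by positive constants on bounded sets. The form acts on $X(B)\times H^1_w(B^c)$, with no boundary condition in $X(B)$.

**Proposition 9.** *Under (A) and (M), the operator of $a_{\rm cp}$ is bijective. In particular, the Mach condition of [1, Proposition 5.4] can be replaced by $M<1$.*

*Proof.* Condition (M) persists when $r_0$ decreases. So we may assume that all active balls have closure in $B$. Then $S$ is defined on $X(B)$, satisfies (12) for $a_C^B$, and has $Su=u$ near $\partial B$.

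Put $U=(u,v)$, $\hat SU=(Su,-v)$ and $n(U)^2=\|u\|_B^2+\int_{B^c}w|\nabla v|^2$. The two boundary terms in $a_{\rm cp}(U,\hat SU)$ have a purely imaginary sum. Hence, for some $\alpha_1,C_\omega>0$,

$$
\operatorname{Re}a_{\rm cp}(U,\hat SU)\ge\alpha_1\|U\|_{X(B)\times H^1_w}^2-C_\omega\,n(U)^2 .
$$

The matrix $H=N+J^*J$ is bounded and Hermitian, and

$$
\operatorname{Im}(H+i\omega\gamma)^{-1}=-\omega\gamma(H^2+\omega^2\gamma^2)^{-1}.
$$

So $-\operatorname{sgn}(\omega)\operatorname{Im}a_{\rm cp}(U,U)\ge\alpha_2\,n(U)^2$ for some $\alpha_2>0$. We conclude as in Section 3, with $T=\hat S-i\tau I$. ∎

### 6.3 Arbitrarily fast differential rotation

For an axisymmetric star, the problem can be solved mode by mode even when the rotation is supersonic.

Let $R_t$ be the rotation by the angle $t$ about $e_3$, and put $(U_tu)(x)=R_{-t}u(R_tx)$. Assume that $\rho,c,\gamma,p,\phi$ are axisymmetric and that $\Omega\in\mathbb Re_3$. Then $L^2_\rho$ is the orthogonal sum of the spaces $H_n=\{u:U_tu=e^{int}u\text{ for all }t\}$, $n\in\mathbb Z$. Write $u_n$ for the component of $u$ in $H_n$.

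**Proposition 10.** *Let $b=b'+\varpi\,e_3\times x$, where $U_tb'=b'$ for all $t$, and $\varpi\in L^\infty$ is real, axisymmetric and of arbitrary size. Assume (A) and (M) for the flow $b'$ only. Then for every $f\in L^2_\rho$ there is exactly one $u\in L^2_\rho$ such that, for all $n$,*

$$
u_n\in X\qquad\text{and}\qquad a(u_n,z)=\langle f_n,z\rangle\quad(z\in X).
$$

*It satisfies $\|u\|\le\|f\|/(|\omega|\underline\gamma)$.*

*Proof.* For $u\in H_n$ and $z\in C_c^\infty$, differentiate $\langle\varpi u,U_tz\rangle=e^{-int}\langle\varpi u,z\rangle$ at $t=0$. This gives, in the weak sense,

$$
\partial_bu=\partial_{b'}u+\varpi(in+e_3\times)u .
$$

So the energy spaces for $b$ and $b'$ have the same intersection with $H_n$. On this intersection, $a$ agrees with the form $a_n$ obtained by replacing $b$ by $b'$ and $J$ by $J+\varpi(-n+ie_3\times)$.

By Remark 7, the equation $a_n(u_n,\cdot)=\langle f_n,\cdot\rangle$ has a unique solution in the energy space for $b'$. Since $a_n$ is invariant under $U_t$, uniqueness gives $u_n\in H_n$. Thus $a(u_n,z)=\langle f_n,z\rangle$ for $z\in X\cap H_n$.

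The form $a$ is also invariant under $U_t$. Averaging over $t$ gives $a(u_n,z)=a(u_n,z_n)$ for every $z\in X$, so the equation holds for all $z\in X$. Finally, (2) gives uniqueness and $\|u_n\|\le\|f_n\|/(|\omega|\underline\gamma)$. Summing the squares completes the proof. ∎

## 7. Scope of the sharpness statements

Theorems 2 and 3 concern bijectivity of $A:X\to X'$, which is the conclusion of Halla's theorem. Proposition 10 shows that weaker forms of solvability can persist beyond the threshold.

As in [1], the background is not required to satisfy the steady momentum and Poisson equations. The examples in Theorem 3 are constructed to satisfy mass conservation only.

Two cases are not decided here: the endpoint $M=M_*(K)$ for $K>1$, and the necessity of subsonicity for mass fluxes rougher than $H^1_{\rm loc}$.
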